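\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\tor}{\mathfrak{g}_{\mathrm{tor}}}
\newcommand{\aff}{\mathfrak{g}_{\mathrm{aff}}}
\newcommand{\glob}{W_{\mathrm{glob}}}
\newcommand{\loc}{W_{\mathrm{loc}}}
\newcommand{\cur}[1]{\langle #1 \rangle}

\title{A short proof of the realization of level one\\ Weyl modules for toroidal Lie algebras}
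\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kodera's theorem that the level one global Weyl module of a toroidal Lie algebra is a twist of the vertex operator module of Moody-Eswara Rao-Yokonuma, Iohara-Saito-Wakimoto and Eswara Rao.
One $\mathfrak{sl}_2$-computation shows that the toroidal Lie algebra acts on the Weyl module through the affine Lie algebra, by substituting a power series with central coefficients for one of the two loop variables.
The isomorphism and its inverse can then be written down.
The characters of the level one local Weyl modules follow at once.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Weyl modules are the universal integrable highest weight modules introduced by Chari-Pressley~\cite{CP} for affine Lie algebras.
For a simple Lie algebra $\frg$, let $\tor$ be the toroidal Lie algebra, that is, the universal central extension of $\frg \otimes \bbC[s^{\pm 1},t^{\pm 1}]$ together with two degree operators.
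Chari-Le~\cite{CL} studied Weyl modules for a quotient of $\tor$ in which most of the center is killed.
Kodera~\cite{Ko} kept the whole center, and identified the global Weyl module $\glob(\Lambda_0)$ of the basic weight $\Lambda_0$ with a known vertex operator module $\bbV(0)$, twisted by a change of the variables $s,t$.

The difficulty is to show that $\glob(\Lambda_0)$ is not larger than $\bbV(0)$.
The proof in \cite{Ko} determines the endomorphism ring of the global Weyl module and shows that its weight spaces are finitely generated over this ring.
It then passes to a graded local Weyl module over a subalgebra $\tor^+$ and bounds its character by an induction involving braid group operators.
Finally it returns to the global module by Nakayama's lemma.
The purpose of this article is to replace all of these steps by one operator identity on $\glob(\Lambda_0)$.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation.
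In Section~\ref{sec:Weyl}, we collect central elements of $\tor$ into a power series $\sigma(s)$ in $t$, and prove that $x \otimes P(s,t)$ acts on $\glob(\Lambda_0)$ as the affine current $x \otimes P(\sigma(s),t)$.
The reason is that a nonzero difference between the two would produce an $\mathfrak{sl}_2$-highest weight vector of weight $-1$ killed by the square of the lowering operator.

In Section~\ref{sec:vertex}, we observe that the twist of $\bbV(0)$ is given by the same substitution, now with a power series whose coefficients are independent variables.
This yields the main theorem of \cite{Ko} for every simple $\frg$.
Here $S^{-1}$ is the automorphism of $\tor$ induced by $s \mapsto t^{-1}$, $t \mapsto s$.

\begin{thm}[Theorem~\ref{thm:main}; {\cite[Theorem~4.10]{Ko}}]
The $\tor$-modules $\glob(\Lambda_0)$ and $\bbV = (S^{-1})^*\bbV(0)$ are isomorphic.
For each $a \in \bbC^{\times}$, the local Weyl module $\loc(\Lambda_0,a)$ is isomorphic to the specialization $\bbV_a$ of $\bbV$.
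\end{thm}

The same proof realizes the global Weyl module of $\tor^+$ (Theorem~\ref{thm:plus}), and the character formulas of \cite{Ko} are read off from these realizations (Corollary~\ref{cor:character}).
Apart from the definition of $\bbV(0)$, we use only the PBW theorem and the standard presentation of the basic representation of an affine Lie algebra.
No result of \cite{Ko} is used.

\subsection{Related works}

Kodera's theorem was extended to more variables by Mukherjee-Pattanayak-Sharma~\cite{MPS}.
A version for twisted toroidal Lie algebras is due to Pandey-Sharma~\cite{PS}, whose proof also goes through an upper bound for a character.

Our argument has three antecedents.
The closest is \cite[Lemma~3.16]{Ko}, the main computation of that paper.
Its first part is the identity of our Proposition~\ref{prop:current} for a highest root vector, applied to the generator of the graded local Weyl module of $\tor^+$.
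Second, the factorization of toroidal currents into affine currents and central fields is the shape of the constructions in \cite{MEY}, \cite{ISW}, \cite{BB}, \cite{E}, and Billig~\cite{B} derived such relations intrinsically for irreducible modules of the full toroidal Lie algebra.
The Weyl module is not irreducible, and we obtain the factorization from the integrability relation instead.
Third, the vanishing argument is an elementary instance of a principle from conformal field theory: a primary field between integrable modules is zero if its weight is too large for the level (Gepner-Witten~\cite{GW}, Tsuchiya-Kanie~\cite{TK}).
What we add is the observation that the failure of the factorization is such a field.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simple Lie algebras}

Throughout, $\frg$ is a finite-dimensional complex simple Lie algebra with Cartan subalgebra $\frh$, Chevalley generators $e_i,f_i,h_i$ ($i \in I$) and highest root $\theta$.
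The invariant form is normalized by $(\theta,\theta)=2$.
Choose $e_\theta \in \frg_{\theta}$ and $f_\theta \in \frg_{-\theta}$ with $(e_\theta,f_\theta)=1$, and put $h_\theta=[e_\theta,f_\theta]$.
Then $[h_\theta,e_\theta]=2e_\theta$ and $(h_\theta,h_\theta)=2$.

\subsection{Toroidal Lie algebras}

Put $R=\bbC[s^{\pm 1},t^{\pm 1}]$ and $R_{\geq 0}=\bbC[s^{\pm 1},t]$.
Let $\calK=\Omega_R/dR$ be the space of one-forms modulo exact forms.
The toroidal Lie algebra is
\[
	\tor = (\frg \otimes R) \oplus \calK \oplus \bbC d_s \oplus \bbC d_t,
\]
where
\begin{equation}\label{eq:bracket}
	[x \otimes P, y \otimes Q] = [x,y] \otimes PQ + (x,y)\, Q\,dP,
\end{equation}
the space $\calK$ commutes with $(\frg \otimes R) \oplus \calK$, and the commuting elements $d_s$, $d_t$ measure the degrees in $s$, $t$.
The subalgebra obtained by omitting $d_s$ is denoted by $\tor'$.
We put $c_s=s^{-1}ds$ and $c_t=t^{-1}dt$.
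A special case of \eqref{eq:bracket} is
\begin{equation}\label{eq:forms}
	[h_\theta \otimes P, h_\theta \otimes Q] = 2\,Q\,dP,
\end{equation}
so $\frg \otimes R$ generates the ideal $(\frg \otimes R) \oplus \calK$.

The subalgebra $\aff^{(t)} = (\frg \otimes \bbC[t^{\pm 1}]) \oplus \bbC c_t \oplus \bbC d_t$ is an affine Lie algebra.
Its additional Chevalley generators form the $\mathfrak{sl}_2$-triple
\[
	e_0=f_\theta \otimes t, \qquad f_0=e_\theta \otimes t^{-1}, \qquad h_0=[e_0,f_0]=c_t-h_\theta.
\]
By \cite[Corollary~10.4]{Ka}, its basic representation $L(\Lambda_0)$ is generated by a vector $v_0$ with the defining relations
\begin{equation}\label{eq:basic}
\begin{gathered}
	e_0v_0=0, \quad f_0^2v_0=0, \quad e_iv_0=f_iv_0=0 \ (i \in I),\\
	\frh v_0=0, \quad c_tv_0=v_0, \quad d_tv_0=0.
\end{gathered}
\end{equation}
In particular $(\frg \otimes \bbC[t])v_0=0$.
Writing $s$ in place of $t$, we get $\aff^{(s)}$ and its module $L(\Lambda_0)^{(s)}$.

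\subsection{Currents with coefficients}

An $\aff^{(t)}$-module $M$ is called smooth if each of its vectors is killed by $\frg \otimes t^n$ for all large $n$.
Let $M$ be smooth with $c_t$ acting by $1$, and let a commutative algebra $C$ act on $M$, commuting with $\frg \otimes \bbC[t^{\pm 1}]$.
For $x \in \frg$ and a Laurent series $F=\sum_n F_nt^n \in C(\!(t)\!)$, the sum
\[
	x\cur{F} = \sum_n F_n\,(x \otimes t^n)
\]
is finite on each vector of $M$.
Multiplying the relation $[x \otimes t^m, y \otimes t^n]=[x,y] \otimes t^{m+n}+m\delta_{m+n,0}(x,y)$ by $F_mG_n$ and summing, we obtain
\begin{equation}\label{eq:current}
	\bigl[x\cur{F},\,y\cur{G}\bigr] = [x,y]\cur{FG} + (x,y)\Res G\,dF.
\end{equation}
Here $dF=F'(t)\,dt$, and $\Res$ takes the coefficient of $t^{-1}dt$.

\section{Weyl modules}\label{sec:Weyl}

\subsection{Definitions and first properties}

\begin{dfn}[{\cite[Definition~3.1]{Ko}}]\label{dfn:global}
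The global Weyl module $W=\glob(\Lambda_0)$ is the $\tor$-module with one generator $v$ and the following relations: $v$ satisfies \eqref{eq:basic} in place of $v_0$, and
\[
	(e_i \otimes s^k)v=(f_\theta \otimes s^kt)v=0 \quad (i \in I,\ k \in \bbZ), \qquad c_sv=d_sv=0.
\]
\end{dfn}

Since $d_s$ and $d_t$ kill $v$, the space $W$ is generated from $v$ by the operators in $\frg \otimes R$.
Hence an element of $\calK$ acts on all of $W$ by a scalar as soon as it does so on $v$.
In particular $c_t$ acts by $1$.

\begin{lem}\label{lem:vacuum}
\begin{enumerate}
\item[\textup{(i)}] We have $(\frg \otimes R_{\geq 0})v=0$.
\item[\textup{(ii)}] For $P,Q \in R_{\geq 0}$, the form $Q\,dP$ acts on $W$ by zero.
\item[\textup{(iii)}] The $\aff^{(t)}$-module $W$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\frg v=0$, so for each $P$ the set $\{x \in \frg \mid (x \otimes P)v=0\}$ is an ideal of $\frg$.
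It is nonzero, hence equal to $\frg$, for $P=s^k$ and $P=s^kt$.
The relation $[h_\theta \otimes t, e_\theta \otimes P]=2e_\theta \otimes tP$ carries this conclusion from $P$ to $tP$, which proves (i).
Then (ii) follows from \eqref{eq:forms}.
By (i) and (ii), every element of $\tor$ of positive degree in $t$ kills $v$.
By the PBW theorem, $W$ is therefore a sum of $d_t$-eigenspaces with eigenvalues $\leq 0$, and (iii) follows.
\end{proof}

\begin{dfn}\label{dfn:local}
For $a \in \bbC^{\times}$, the local Weyl module is the $\tor'$-module
\[
	\loc(\Lambda_0,a)=W/(st^{-1}dt-a)W.
\]
\end{dfn}

This agrees with \cite{Ko}.
There one specializes at $z=a$ the action of $\bbC[z^{\pm 1}]$ in which $z$ is the $\tor'$-endomorphism sending $v$ to $(st^{-1}dt-h_\theta \otimes s)v$.
By Lemma~\ref{lem:vacuum}~(i), this endomorphism is the action of $st^{-1}dt$.

\subsection{Action of the currents}

Let $\kappa(\omega) \in \End_{\bbC} W$ be the action of $\omega \in \calK$, and let $Z$ be the commutative algebra generated by these operators.
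For $P \in R$, put
\[
	\sigma(P)=\sum_{n \in \bbZ} \kappa(Pt^{-n-1}dt)\,t^n.
\]
Clearly $\sigma(tP)=t\sigma(P)$, and Lemma~\ref{lem:vacuum}~(ii) gives $\sigma(R_{\geq 0}) \subset Z[[t]]$.
Thus $\sigma \colon R \to Z(\!(t)\!)$ is a $\bbC[t^{\pm 1}]$-linear map.
We have $\sigma(1)=1$, since $t^{-n-1}dt$ is exact for $n \neq 0$ and $\kappa(c_t)=1$.
By definition,
\begin{equation}\label{eq:residue}
	\kappa(P\,dt)=\Res \sigma(P)\,dt.
\end{equation}
The next proposition is the heart of the proof.

\begin{prop}\label{prop:current}
For all $x \in \frg$ and $P \in R$, the element $x \otimes P$ acts on $W$ by $x\cur{\sigma(P)}$.
\end{prop}

\begin{proof}
Consider the operator $\rho(x,P)=x \otimes P-x\cur{\sigma(P)}$ on $W$.
By \eqref{eq:bracket} and \eqref{eq:current},
\begin{align*}
	[y \otimes t^m,\,x \otimes P] &= [y,x] \otimes t^mP+m(y,x)\,\kappa(t^{m-1}P\,dt),\\
	[y \otimes t^m,\,x\cur{\sigma(P)}] &= [y,x]\cur{\sigma(t^mP)}+m(y,x)\Res \sigma(t^{m-1}P)\,dt.
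\end{align*}
The last terms coincide by \eqref{eq:residue}, so
\begin{equation}\label{eq:primary}
	[y \otimes t^m,\,\rho(x,P)]=\rho([y,x],t^mP).
\end{equation}

We first show that $\rho(\frg,P)v=0$ for all $P$.
For $P \in R_{\geq 0}$, both terms of $\rho(x,P)$ kill $v$ by Lemma~\ref{lem:vacuum}~(i).
It therefore suffices to deduce the assertion for $P$ from the assertion for $tP$.
Put $w=\rho(e_\theta,P)v$.
By \eqref{eq:primary} and the relations for $v$,
\begin{align*}
	e_0w &= -\rho(h_\theta,tP)v=0,\\
	h_0w &= (c_t-h_\theta)w=w-2w=-w,\\
	f_0^2w &= \rho(e_\theta,P)f_0^2v=0,
\end{align*}
where the last line uses $[e_\theta,e_\theta]=0$.
Hence
\[
	0=e_0^2f_0^2w=2h_0(h_0-1)w=4w.
\]
Thus $e_\theta$ belongs to $\{x \in \frg \mid \rho(x,P)v=0\}$.
This set is an ideal, by \eqref{eq:primary} with $m=0$ and $\frg v=0$, so it is all of $\frg$.

Now let $N \subset W$ be the common kernel of all the $\rho(x,P)$.
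It is stable under $Z$, and under $\frg \otimes \bbC[t^{\pm 1}]$ by \eqref{eq:primary}.
Hence it is stable under each $x\cur{\sigma(P)}$, which agrees with $x \otimes P$ on $N$.
So $N$ is stable under $\frg \otimes R$.
Since it contains $v$, it equals $W$.
\end{proof}

\subsection{Action of the center}

\begin{prop}\label{prop:ring}
The map $\sigma \colon R \to Z(\!(t)\!)$ is a homomorphism of $\bbC[t^{\pm 1}]$-algebras.
\end{prop}

\begin{proof}
By \eqref{eq:forms}, Proposition~\ref{prop:current} and \eqref{eq:current}, we have
\[
	\kappa(Q\,dP)=\Res \sigma(Q)\,d\sigma(P).
\]
Applying this and \eqref{eq:residue} to the Leibniz rule $PQ\,dt=Q\,d(tP)-tQ\,dP$, we get
\[
	\Res \sigma(PQ)\,dt
	=\Res \bigl(\sigma(Q)\,d(t\sigma(P))-t\sigma(Q)\,d\sigma(P)\bigr)
	=\Res \sigma(P)\sigma(Q)\,dt.
\]
Replacing $P$ by $t^nP$ for all $n \in \bbZ$ gives $\sigma(PQ)=\sigma(P)\sigma(Q)$.
\end{proof}

\section{Vertex operator construction and Weyl modules}\label{sec:vertex}

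\subsection{The twisted vertex representation}

We recall the module of \cite[Lemma~2.1]{ISW} and \cite[Theorem~4.1]{E} in the notation of \cite[Section~4.3]{Ko}.
For $\frg$ of type ADE, it is the vertex representation of \cite{MEY}.
Let $D=\bbC[\delta(-1),\delta(-2),\ldots]$ be a polynomial algebra, and put
\[
	\bbV(0)=L(\Lambda_0)^{(s)} \otimes D \otimes \bbC[\tau^{\pm 1}], \qquad
	\Delta_l(u)=\exp\Bigl(l\sum_{k>0}\frac{\delta(-k)}{k}u^k\Bigr).
\]
The action of $\frg \otimes R$ is given by
\begin{equation}\label{eq:vertex}
	\sum_{k \in \bbZ}(x \otimes s^kt^l)u^{-k} \longmapsto
	\Bigl(\sum_{k \in \bbZ}(x \otimes s^k)u^{-k}\Bigr) \otimes \Delta_l(u) \otimes \tau^l,
\end{equation}
and it determines the action of $\calK$ by \eqref{eq:forms}.
The element $d_s$ acts by the sum of $d_s$ on the first factor and the degree on $D$, where $\deg \delta(-k)=-k$.
The element $d_t$ acts by the degree in $\tau$.

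The automorphism $S^{-1}$ of $\tor$ sends $x \otimes s^kt^l$ to $x \otimes s^lt^{-k}$, $d_s$ to $-d_t$, and $d_t$ to $d_s$.
Put
\[
	\bbV=(S^{-1})^*\bbV(0), \qquad \bbV_a=\bbV/(st^{-1}dt-a)\bbV \quad (a \in \bbC^{\times}).
\]
We rewrite $\bbV$ in convenient coordinates.
Let $B=\bbC[z_0^{\pm 1},z_1,z_2,\ldots]$ and $z(t)=\sum_{n \geq 0}z_nt^n$.
The series $z(t)$ is a unit of $B[[t]]$, so there is a homomorphism of $\bbC[t^{\pm 1}]$-algebras
\[
	\zeta \colon R \to B(\!(t)\!), \qquad \zeta(s)=z(t).
\]

\begin{lem}\label{lem:model}
We can identify $\bbV$ with $L(\Lambda_0) \otimes B$ in such a way that the action is
\begin{equation}\label{eq:model}
	x \otimes P \mapsto x\cur{\zeta(P)}, \qquad Q\,dP \mapsto \Res \zeta(Q)\,d\zeta(P),
\end{equation}
and $d_s$, $d_t$ act by the tensor product gradings in which $z_n$ has $d_s$-degree $1$ and $d_t$-degree $-n$, while $L(\Lambda_0)$ has $d_s$-degree $0$ and its usual $d_t$-grading.
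\end{lem}

\begin{proof}
Identify $L(\Lambda_0)^{(s)}$ with $L(\Lambda_0)$ by renaming $s$ as $t$, and set $z(u)=\tau^{-1}\Delta_{-1}(u)$.
Then $z_0=\tau^{-1}$, and for $n>0$ the ratio $z_n/z_0$ is $-\delta(-n)/n$ plus a polynomial in the $\delta(-k)$ with $k<n$.
This triangular change of variables identifies $D \otimes \bbC[\tau^{\pm 1}]$ with $B$, and the $z_n$ have the stated degrees.
The element $x \otimes s^kt^l$ acts on $\bbV$ as $x \otimes s^lt^{-k}$ acts on $\bbV(0)$.
Since $\tau^{-k}\Delta_{-k}(u)=z(u)^k$, this operator is $x\cur{t^lz(t)^k}$ by \eqref{eq:vertex}.
The formula for $Q\,dP$ follows from \eqref{eq:forms} and \eqref{eq:current}.
\end{proof}

\begin{rem}
Conversely, \eqref{eq:current} shows directly that \eqref{eq:model} respects the bracket \eqref{eq:bracket}, because $\zeta$ is a ring homomorphism and exact forms have no residue.
This reproves that $\bbV(0)$ is a $\tor$-module.
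\end{rem}

\subsection{Isomorphisms}

\begin{thm}\label{thm:main}
There is an isomorphism of $\tor$-modules $\glob(\Lambda_0) \to \bbV$ sending $v$ to $\bfv=v_0 \otimes 1$.
For each $a \in \bbC^{\times}$, it induces an isomorphism of $\tor'$-modules $\loc(\Lambda_0,a) \to \bbV_a$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:model}, $L(\Lambda_0) \otimes 1$ is an $\aff^{(t)}$-submodule of $\bbV$ isomorphic to $L(\Lambda_0)$, so $\bfv$ satisfies \eqref{eq:basic}.
It is killed by $\frg \otimes R_{\geq 0}$ because $\zeta(R_{\geq 0}) \subset B[[t]]$.
It is also killed by $d_s$, and by $c_s$, which acts by $\Res z(t)^{-1}dz(t)=0$.
Thus we have a homomorphism $\varphi \colon W \to \bbV$ with $\varphi(v)=\bfv$.
The forms $st^{-n-1}dt$ ($n \geq 0$) and $s^{-1}t^{-1}dt$ act on $\bbV$ by $z_n$ and $z_0^{-1}$, so $\varphi$ is surjective.

We construct a left inverse.
Write $\sigma(s)=\sum_{n \geq 0}\sigma_nt^n$.
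By Proposition~\ref{prop:ring}, $\sigma(s)\sigma(s^{-1})=1$ in $Z[[t]]$, so $\sigma_0$ is a unit of $Z$.
Hence $z_n \mapsto \sigma_n$ defines an algebra homomorphism $\pi \colon B \to Z$, which we extend to Laurent series coefficientwise.
The $\bbC[t^{\pm 1}]$-algebra homomorphisms $\pi \circ \zeta$ and $\sigma$ agree on $s$, so they are equal.
Since $v$ satisfies \eqref{eq:basic}, there is an $\aff^{(t)}$-homomorphism $\iota \colon L(\Lambda_0) \to W$ with $\iota(v_0)=v$.
Define
\[
	\psi \colon L(\Lambda_0) \otimes B \to W, \qquad \psi(w \otimes b)=\pi(b)\,\iota(w).
\]
Then
\[
	\psi \circ x\cur{\zeta(P)}=x\cur{\pi(\zeta(P))} \circ \psi=x\cur{\sigma(P)} \circ \psi.
\]
By Lemma~\ref{lem:model} and Proposition~\ref{prop:current}, this says that $\psi$ commutes with $\frg \otimes R$.
So $\psi \circ \varphi$ commutes with $\frg \otimes R$ and fixes $v$, and is therefore the identity.
Hence $\varphi$ is an isomorphism.
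The second assertion follows on dividing both sides by the image of $st^{-1}dt-a$.
\end{proof}

\subsection{Characters}

We finish by recovering the character formulas.
Put $R^+=\bbC[s,t^{\pm 1}]$, let $\calK^+ \subset \calK$ be spanned by the $Q\,dP$ with $P,Q \in R^+$, and set
\[
	\tor^+=(\frg \otimes R^+) \oplus \calK^+ \oplus \bbC d_t.
\]
Its global Weyl module $\glob^+(\Lambda_0)$ is defined as in Definition~\ref{dfn:global}, with $k \geq 0$ and without the relations for $c_s$, $d_s$.
It is graded by the degree in $s$, the generator having degree $0$.
Its local Weyl modules $\loc^+(\Lambda_0,a)$, for $a \in \bbC$, are defined as in Definition~\ref{dfn:local}; the one with $a=0$ inherits the grading.
Put $B^+=\bbC[z_0,z_1,\ldots]$.
Since $\zeta(R^+) \subset B^+(\!(t)\!)$, the subspace $L(\Lambda_0) \otimes B^+$ is a graded $\tor^+$-submodule of $\bbV$.

\begin{thm}\label{thm:plus}
The graded $\tor^+$-modules $\glob^+(\Lambda_0)$ and $L(\Lambda_0) \otimes B^+$ are isomorphic.
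\end{thm}

\begin{proof}
In Section~\ref{sec:Weyl} and in the proof of Theorem~\ref{thm:main}, replace $R$, $R_{\geq 0}$, $\calK$, $B$ by $R^+$, $\bbC[s,t]$, $\calK^+$, $B^+$.
The inverse of $s$ was used only to treat $c_s$ and to invert $z_0$ and $\sigma_0$.
These steps and the relation for $d_s$ are now absent, and every other step is unchanged.
The map $\varphi$ preserves the grading because $\bfv$ has degree $0$.
\end{proof}

For a module $M$, let $\ch_p M$ be the generating function of the dimensions of its weight spaces, in which $\frh$-weight $\lambda$ and $d_t$-eigenvalue $-m$ are recorded by $e^{\lambda}p^m$.
For graded $M$, we define $\ch_{p,q}M$ by recording the degree $n$ by a further factor $q^n$.

\begin{cor}[{\cite[Corollary~4.11]{Ko}}]\label{cor:character}
For $a \in \bbC^{\times}$,
\[
	\ch_p \loc(\Lambda_0,a)=\ch_p \loc^+(\Lambda_0,a)=\ch_p L(\Lambda_0)\prod_{n>0}\frac{1}{1-p^n}.
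\]
Moreover,
\[
	\ch_{p,q} \loc^+(\Lambda_0,0)=\ch_p L(\Lambda_0)\prod_{n>0}\frac{1}{1-p^nq}.
\]
\end{cor}

\begin{proof}
Under Theorems~\ref{thm:main} and \ref{thm:plus}, the form $st^{-1}dt$ acts by $z_0$.
Hence each of these local Weyl modules has underlying space $L(\Lambda_0) \otimes \bbC[z_1,z_2,\ldots]$.
The variable $z_n$ contributes $p^n$, and $p^nq$ in the graded case.
\end{proof}

\begin{thebibliography}{MEY}

\bibitem[BB]{BB}
Stephen Berman and Yuly Billig, \emph{Irreducible representations for toroidal Lie algebras}, J. Algebra \textbf{221} (1999), 188--231.

\bibitem[B]{B}
Yuly Billig, \emph{A category of modules for the full toroidal Lie algebra}, Int. Math. Res. Not. (2006); arXiv:math/0509368.

\bibitem[CL]{CL}
Vyjayanthi Chari and Thang Le, \emph{Representations of double affine Lie algebras}, A tribute to C. S. Seshadri (Chennai, 2002), Trends Math., Birkh\"auser, Basel, 2003, pp.~199--219.

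\bibitem[CP]{CP}
Vyjayanthi Chari and Andrew Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem[E]{E}
Senapathi Eswara Rao, \emph{A new class of modules for toroidal Lie superalgebras}, S\~ao Paulo J. Math. Sci. \textbf{6} (2012), no.~1, 97--115.

\bibitem[GW]{GW}
Doron Gepner and Edward Witten, \emph{String theory on group manifolds}, Nuclear Phys. B \textbf{278} (1986), 493--549.

\bibitem[ISW]{ISW}
Kenji Iohara, Yoshihisa Saito, and Minoru Wakimoto, \emph{Hirota bilinear forms with $2$-toroidal symmetry}, Phys. Lett. A \textbf{254} (1999), no.~1-2, 37--46.

\bibitem[Ka]{Ka}
Victor G. Kac, \emph{Infinite dimensional Lie algebras}, third ed., Cambridge University Press, Cambridge, 1990.

\bibitem[Ko]{Ko}
Ryosuke Kodera, \emph{Level one Weyl modules for toroidal Lie algebras}, Lett. Math. Phys. \textbf{110} (2020); arXiv:1908.07132. The numbering cited is that of the arXiv version.

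\bibitem[MEY]{MEY}
Robert V. Moody, Senapathi Eswara Rao, and Takeo Yokonuma, \emph{Toroidal Lie algebras and vertex representations}, Geom. Dedicata \textbf{35} (1990), no.~1-3, 283--307.

\bibitem[MPS]{MPS}
Sudipta Mukherjee, Santosha Kumar Pattanayak, and Sachin S. Sharma, \emph{Weyl modules for toroidal Lie algebras}, Algebr. Represent. Theory \textbf{26} (2023).

\bibitem[PS]{PS}
Ritesh Kumar Pandey and Sachin S. Sharma, \emph{Weyl modules for twisted toroidal Lie algebras}, arXiv:2408.05539.

\bibitem[TK]{TK}
Akihiro Tsuchiya and Yukihiro Kanie, \emph{Vertex operators in conformal field theory on $\mathbb{P}^1$ and monodromy representations of braid group}, Adv. Stud. Pure Math. \textbf{16} (1988), 297--372.

\end{thebibliography}
\end{document}
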